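\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Three-ball inequality and size estimate]
{A short proof of the three-ball inequality and the size estimate
for the complex conductivity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of two theorems of C\^arstea, Nguyen and
Wang. The first is the three-ball inequality for second order elliptic operators
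with complex Lipschitz coefficients. We obtain the underlying Carleman estimate
by applying one integration by parts formula to two vector fields and comparing
the results through the cyclicity of the trace. The second theorem bounds the
volume of an inclusion in an anisotropic complex conductor in terms of one
boundary measurement. Here a single test function gives the energy inequality.
We also correct a sign and a normalization in the statement of the second
theorem.
\end{abstract}

\maketitle

\section{Introduction}

Electrical impedance tomography seeks information about the inside of a body
from currents and voltages recorded on its surface. If only one current is
applied, a realistic goal is to estimate the volume of an anomaly. For real
conductivities this was done by Kang, Seo and Sheen \cite{kss} and by
Alessandrini, Rosset and Seo \cite{ars}. Alternating currents in biological
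tissue lead to complex coefficients. Beretta, Francini and Vessella \cite{bfv}
treated constant complex admittivities, as well as real backgrounds. C\^arstea,
Nguyen and Wang \cite{cnw} allowed a variable, anisotropic, complex background
with a chiral inclusion. Our purpose is to give a simpler proof of their
results.

We first describe the inverse problem. Let $\Omega\subset\R^n$, $n\ge2$, be a
bounded connected Lipschitz domain, and let $D\Subset\Omega$ be measurable. The
background admittivity is $\gamma_0=\sigma_0+i\ep_0$. In the presence of the
inclusion $D$, the current produced by a gradient $z\in\C^n$ is
\[
\gamma_1(z)=(\sigma_1+i\ep_1)z+\zeta_1\bar z .
\]
The matrices $\sigma_j,\ep_j,\zeta_1$ are real, symmetric and measurable, and
$\sigma_1-\sigma_0$, $\ep_1-\ep_0$, $\zeta_1$ vanish outside $D$. Fix a nonzero
$h\in L^2(\partial\Omega;\C)$ with mean zero. The potentials
$u_0,u\in H^1(\Omega)$ are the solutions with mean zero of the Neumann problems
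\begin{equation}\label{weak}
\int_\Omega\gamma_0\nabla u_0\cdot\nabla\varphi
=\int_{\partial\Omega}h\varphi
=\int_\Omega\gamma_1(\nabla u)\cdot\nabla\varphi,
\qquad\forall\,\varphi\in H^1(\Omega;\C).
\end{equation}
The dot product is always bilinear. One wants to estimate $|D|$ from the gap
between
\[
W=\int_{\partial\Omega}hu\qquad\text{and}\qquad W_0=\int_{\partial\Omega}hu_0 .
\]

The main difficulty is a quantitative form of unique continuation for $u_0$.
More generally, consider
\begin{equation}\label{de}
|Pu|\le K(|\nabla u|+|u|),\qquad Pu=\sum_{j,k}p_{jk}(x)\partial_j\partial_ku,
\end{equation}
where $p=(p_{jk})$ is a complex symmetric Lipschitz matrix such that, for some
$0<\lambda<1$,
\begin{equation}\label{ellip}
\Re(p\,\xi\cdot\bar\xi)\ge\lambda|\xi|^2\quad\forall\,\xi\in\C^n,
\qquad |p_{jk}|\le\lambda^{-1}.
\end{equation}
As in \cite{cnw}, all constants may depend on the dimension without further
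mention.

\begin{thm}\label{T1}
Assume \eqref{ellip} and $|\nabla p|\le L$ in an open set $\Omega$. There are
$s=s(\lambda)>0$ and $C=C(\lambda,K)$ with the following property. If
$u\in H^1_{loc}(\Omega)$ satisfies \eqref{de}, and if
\[
0<r_0<r_1\le\min\{1,1/L\},\qquad r_2\ge2r_1,\qquad B_{r_2}(x_0)\subset\Omega,
\]
then for every $0<\tau\le(r_0/(2r_1))^s$,
\begin{equation}\label{3ball}
\int_{B_{r_1}(x_0)}|u|^2\le
C\Big(\int_{B_{r_0}(x_0)}|u|^2\Big)^{\tau}
\Big(\int_{B_{r_2}(x_0)}|u|^2\Big)^{1-\tau}.
\end{equation}
\end{thm}

This contains \cite[Theorem 1]{cnw}. The radii there satisfy
$r_0<r_1<\lambda r_2/2<\sqrt\lambda R/2$ with $R=\min\{1,\lambda/(10nL)\}$, so
they are admissible here. The exponent there is also admissible, because
\[
\frac{(2r_1/\lambda)^{-s}-r_2^{-s}}{r_0^{-s}-r_2^{-s}}
\le\Big(\frac{\lambda r_0}{2r_1}\Big)^s\le\Big(\frac{r_0}{2r_1}\Big)^s .
\]
In addition, our $C$ does not depend on the radii, and $s$ does not depend on
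$K$.

The proof in \cite{cnw} quotes a Carleman estimate with singular weight due to
Colombini, Grammatico and Tataru \cite{cgt}, and the extension to discontinuous
backgrounds in \cite{fvw2} relies on it as well. Another route is H\"ormander's
general theory \cite[Theorem 8.3.1]{h63}, whose Lipschitz version is written
out by Francini, Vessella and Wang \cite{fvw1}. That route requires checking a
pseudoconvexity condition at the complex zeros of the symbol and then passing
from the symbol to the operator. The direct proof of Baldassari and Vessella
\cite{bv}, based on a Rellich identity, is for real coefficients.

We prove the Carleman estimate that we need from scratch. We use no Fourier
transform, symbols, freezing of coefficients or partition of unity. Two choices
make this possible. We work in a single thin shell, where the curvature and the
variation of $p$ are small errors. We also apply the weighted Bochner formula to
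the flux $p\nabla v$ and to the flux of the adjoint operator, rather than
expanding the square of a conjugated operator. The two indefinite terms that
appear are then values of the same Hermitian form, at nearly the same matrix.

Our second subject is the size estimate, Theorem~\ref{size} below, which is the
main result of \cite{cnw}. Its printed statement needs some corrections,
explained in Remark~\ref{correct}. We follow the scheme of \cite{ars,cnw}, which
combines an energy inequality with propagation of smallness. However, one test
function replaces the Cherkaev--Gibiansky transformation \cite{cg} used in
\cite{cnw}, and the trace inequality replaces the estimate near the boundary
quoted there from \cite{ars}. The only outside results we use are interior
elliptic regularity, the Lax--Milgram lemma, and the Poincar\'e, Sobolev and
trace theorems.

Section~2 contains the Carleman estimate and the proof of Theorem~\ref{T1}. The
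size estimate is stated and proved in Section~3.

\section{Carleman estimate and consequences}

Write $\cL v=\nabla\cdot(p\nabla v)$. For large parameters $\rho$ and $\mu$, set
\[
A=\{\rho-2<|x|<\rho+3\},\qquad t=\rho+4-|x|,\qquad \psi=\mu t^2/2 .
\]

\begin{prop}\label{car}
There are $\rho\ge4n$ and $C$, depending only on $\lambda$, such that the
following holds. If $p$ satisfies \eqref{ellip} and $|\nabla p|\le1/\rho$ in
$A$, then for all $\mu\ge\rho$ and all $v\in H^2(A)$ with compact support,
\begin{equation}\label{carleman}
\mu^3\int|v|^2e^\psi+\mu\int|\nabla v|^2e^\psi\le C\int|\cL v|^2e^\psi .
\end{equation}
\end{prop}

\begin{proof}
We may take $v\in C_c^\infty(A)$. The number $\rho\ge4n$ is fixed only at the
end, and all constants depend on $\lambda$ and $n$ alone. Repeated indices are
summed. Put $\ip fg=\int f\bar g\,e^\psi$, and let $\|\cdot\|$ be the associated
norm, also for vectors and matrices. Let $\omega=\nabla t=-x/|x|$. In $A$ we
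have $1<t<6$, $|\nabla\omega|\le C/\rho$, $|\nabla\cdot\omega|\le1/2$, and
\begin{equation}\label{hess}
\nabla\psi=\mu t\,\omega,\qquad
\psi_{jl}:=\partial_j\partial_l\psi=\mu\,\omega_j\omega_l+O(\mu/\rho).
\end{equation}
The operators $Z_j=\partial_j+\partial_j\psi$ satisfy
$\ip{Z_jf}{g}=-\ip f{\partial_jg}$ and
$\partial_jZ_l=Z_l\partial_j+\psi_{jl}$. Integrating by parts twice, we get the
Bochner formula
\begin{equation}\label{boch}
\ip{\partial_jf}{\partial_lg}=\ip{Z_lf}{Z_jg}+\ip{\psi_{jl}f}{g}.
\end{equation}
By density it holds for all $f,g\in H^1(A)$ with compact support. Define
\[
F=p\nabla v,\qquad G=\bar p\,Zv,\qquad a=\|\nabla v\|,\qquad b=\|\cL v\| .
\]
The fields $F$ and $G$ are Lipschitz, and $\partial_jF_j=\cL v$.

\smallskip
\emph{Step 1. Three preliminary bounds.} We claim that
\begin{equation}\label{three}
\mu\|v\|\le4a,\qquad
a\le C\big(\|\omega\cdot F\|+b/\mu\big),\qquad
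\|\nabla^2v\|\le C(b+\mu a).
\end{equation}
Since $\int\nabla\cdot(\omega|v|^2e^\psi)=0$, we have
\[
\frac\mu2\|v\|^2\le\int(\mu t+\nabla\cdot\omega)|v|^2e^\psi
=-2\Re\ip{\omega\cdot\nabla v}{v}\le2a\|v\| .
\]
This is the first bound. It implies $\|Zv\|+\|F\|+\|G\|\le Ca$. The second
follows from the first and from
\[
\lambda a^2\le\Re\ip{F_j}{\partial_jv}
=-\Re\ip{\cL v+\mu t\,\omega\cdot F}{v}
\le\big(b+6\mu\|\omega\cdot F\|\big)\|v\| .
\]
For the third, \eqref{boch} gives
\[
\ip{\partial_lF_j}{\partial_j\partial_lv}
=\ip{Z_jF_j}{Z_l\partial_lv}+\ip{\psi_{jl}F_j}{\partial_lv}.
\]
With $H=\|\nabla^2v\|$, the real part of the left side is at least
$\lambda H^2-CaH$. The right side has modulus at most $C(b+\mu a)(H+\mu a)$.
Hence $H\le C(b+\mu a)$.

\smallskip
\emph{Step 2. Comparison of $F$ and $G$.} We write $\equiv$ for equality up to
an error of modulus at most
\[
C\rho^{-1}a\,(b+\mu a).
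\]
In particular $a^2\equiv0$, because $\mu\ge\rho$. Introduce the matrices
\[
T_{kl}=Z_l\partial_kv,\qquad S_{kl}=\partial_kZ_lv=T_{kl}+\psi_{kl}v .
\]
By \eqref{three}, $\|S-T\|\le Ca$ and $\|T\|+\|S\|\le C(b+\mu a)$. The product
rule gives
\begin{equation}\label{prod}
Z_lF_j=(pT)_{jl}+O(|\nabla v|/\rho),\qquad
\partial_jG_l=(S\bar p)_{jl}+O(|Zv|/\rho).
\end{equation}
For matrix fields $X,Y$ let
\[
Q(X,Y)=\int\tr\big(pX\bar p\,\bar Y\big)e^\psi ,
\]
where the bar denotes entrywise conjugation. Then $|Q(X,Y)|\le C\|X\|\|Y\|$, and
$Q$ is Hermitian because the trace is cyclic.

Apply \eqref{boch} to $F$ and to $G$, and use \eqref{hess} and \eqref{prod}.
Since $\tr(S\bar p\,\bar Sp)=\tr(pS\bar p\,\bar S)$, we find
\begin{align}
b^2&=\ip{Z_lF_j}{Z_jF_l}+\ip{\psi_{jl}F_j}{F_l}
\equiv Q(T,T)+\mu\|\omega\cdot F\|^2,\label{F}\\
Q(S,S)&\equiv\ip{\partial_jG_l}{\partial_lG_j}
\equiv\|Z_jG_j\|^2+\mu\|\omega\cdot G\|^2.\label{G}
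\end{align}
It remains to compare $Q(S,S)$ with $Q(T,T)$. By \eqref{hess},
$S-T=\mu v\,\omega\otimes\omega+O(\mu|v|/\rho)$. Using \eqref{prod} and
$\mu\|v\|\le4a$, we obtain
\begin{align*}
Q(T,S-T)&\equiv\mu\ip{(pT)_{jl}}{\omega_j(p\omega)_l\,v}
\equiv\mu\ip{Z_lF_j}{\omega_j(p\omega)_l\,v}\\
&\equiv-\mu\ip{F_j}{\omega_j(p\omega)_l\,\partial_lv}
=-\mu\|\omega\cdot F\|^2 .
\end{align*}
In the integration by parts, the derivatives of $\omega_j(p\omega)_l$ are
$O(1/\rho)$. The last equality uses the symmetry of $p$. As
$|Q(S-T,S-T)|\le Ca^2$, it follows that
$Q(S,S)\equiv Q(T,T)-2\mu\|\omega\cdot F\|^2$. Together with \eqref{F} and
\eqref{G}, this yields
\begin{equation}\label{key}
b^2\equiv\|Z_jG_j\|^2+\mu\|\omega\cdot G\|^2+3\mu\|\omega\cdot F\|^2 .
\end{equation}

\smallskip
\emph{Step 3. Conclusion.} Discard the two terms containing $G$ in \eqref{key}.
By the second bound in \eqref{three} and $ab\le b^2+\mu a^2$,
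\[
\mu a^2\le C\mu\|\omega\cdot F\|^2+Cb^2\le Cb^2+C\rho^{-1}\mu a^2 .
\]
Fix $\rho$ so large that the last term can be absorbed. Then $\mu a^2\le Cb^2$,
and the first bound in \eqref{three} gives \eqref{carleman}.
\end{proof}

\begin{rem}
Formula \eqref{boch} is the real form of the identity used by Morrey, Kohn and
H\"ormander for the $\bar\partial$ equation; see \cite{h65}. The quantity
$Z_jG_j$ is the weighted adjoint of $\cL$ applied to $v$, and comparing an
operator with its adjoint is the classical source of Carleman estimates
\cite[Chapter 8]{h63}. For constant coefficients and a quadratic weight, the
exact counterpart of \eqref{key} is Tr\`eves' identity
\cite[Lemma 17.2.2]{h85}. Weights quadratic in the normal variable go back to
Calder\'on \cite{ca}. What we add is the derivation of \eqref{key} for complex
Lipschitz matrices through the form $Q$. The second bound in \eqref{three} takes
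the place of the pseudoconvexity condition.
\end{rem}

We now need interior regularity. By \eqref{ellip}, $\cL$ is a strongly elliptic
real system in the real and imaginary parts of the unknown. Hence the following
standard facts apply \cite[Chapters 4 and 5]{gm}. If $u\in H^1_{loc}$ and
$\cL u\in L^2_{loc}$, then $u\in H^2_{loc}$. If $\cL u=0$ in $B_r(x)$, then $u$
is $C^1$ there and
\begin{equation}\label{schauder}
|\nabla u(x)|^2\le C(\lambda,L,r)\int_{B_r(x)}|\nabla u|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $I(r)=\int_{B_r(x_0)}|u|^2$. We may assume $0<I(r_2)<\infty$. Take $\rho$
from Proposition~\ref{car}, and set $q=1+1/\rho$ and $\theta=5/32$. We first
show that
\begin{equation}\label{step}
I(qr)\le C\,I(r)^\theta I(r_2)^{1-\theta}\qquad\text{for }0<r\le r_1,
\end{equation}
with $C=C(\lambda,K)\ge1$.

Let $U(x)=u(x_0+rx/\rho)$ on $B_{2\rho}$, and rescale $p$ in the same way. Since
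$r\le\min\{1,1/L\}$, the new coefficients satisfy $|\nabla p|\le1/\rho$, and
$|\cL U|\le C(|\nabla U|+|U|)$. In particular $U\in H^2_{loc}$. Write
$J(R)=\int_{B_R}|U|^2$. Testing with $\eta^2\bar U$ for a cutoff $\eta$ gives
the Caccioppoli inequality
\[
\int_{B_R}|\nabla U|^2\le CJ(R+1),\qquad R+1\le2\rho .
\]

Choose $\chi\in C_c^\infty(A)$ equal to $1$ for $\rho-1\le|x|\le\rho+2$, and put
$v=\chi U$. Then
\[
|\cL v|\le C(|\nabla v|+|v|)
+C(|\nabla U|+|U|)\,\mathbf 1_{A\cap\{|x|<\rho-1\text{ or }|x|>\rho+2\}} .
\]
Insert this in \eqref{carleman}. The first term is absorbed for
$\mu\ge\mu_0(\lambda,K)$. We have $\psi\le18\mu$ in $A$, $\psi\le2\mu$ on
$A\cap\{|x|>\rho+2\}$, and $\psi\ge9\mu/2$ for $\rho\le|x|\le\rho+1$. The
Caccioppoli inequality therefore gives
\[
e^{9\mu/2}\big(J(\rho+1)-J(\rho)\big)
\le C\big(e^{18\mu}J(\rho)+e^{2\mu}J(\rho+4)\big).
\]
As $\rho+4\le2\rho$ and $2r\le r_2$, in the original variables this implies
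\[
I(qr)\le C\big(e^{27\mu/2}I(r)+e^{-5\mu/2}I(r_2)\big),\qquad\mu\ge\mu_0 .
\]
Take $\mu=\mu_0+\frac1{16}\log(I(r_2)/I(r))$, or let $\mu\to\infty$ if $I(r)=0$.
This proves \eqref{step}.

Let $k$ be the least integer with $q^kr_0\ge r_1$. Applying \eqref{step} with
$r=r_0,qr_0,\dots,q^{k-1}r_0$, we get
\[
\frac{I(r_1)}{I(r_2)}\le C^{1/(1-\theta)}
\Big(\frac{I(r_0)}{I(r_2)}\Big)^{\theta^k}.
\]
Define $s$ by $q^{-s}=\theta$. Since $q^k<2r_1/r_0$, we have
$\theta^k\ge(r_0/(2r_1))^s\ge\tau$. Since $I(r_0)\le I(r_2)$, inequality
\eqref{3ball} follows.
\end{proof}

\section{Size estimate}

We return to \eqref{weak}, under the hypotheses of \cite[Section 3]{cnw}.
Matrix norms are operator norms. The background satisfies
\begin{equation}\label{H0}
\alpha_0^{-1}I\le\sigma_0\le\alpha_0I,\qquad|\ep_0|\le\alpha_0,\qquad
|\nabla\gamma_0|\le L\qquad\text{in }\Omega .
\end{equation}
Almost everywhere in $D$ we require the bounds
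\begin{equation}\label{H1}
(\sigma_1+\zeta_1)^{-1}\le\alpha_1I,\qquad\sigma_1-\zeta_1\le\alpha_1I,\qquad
|\ep_1|\le\alpha_1,
\end{equation}
and, for some $\beta>0$, the jump conditions
\begin{equation}\label{jump}
(\sigma_1+\zeta_1)^{-1}-\sigma_0^{-1}\ge\beta I,\qquad
(\sigma_1-\zeta_1)-\sigma_0\ge\beta I,\qquad|\ep_1-\ep_0|\le\delta .
\end{equation}
In \cite{cnw}, $\delta$ is an unspecified small constant. Here we take
\[
\delta=\frac{\beta}{2\alpha_0(\alpha_0+\beta)} .
\]
These conditions imply that $\sigma_1\pm\zeta_1$ are bounded above and below in
$\Omega$ by positive constants depending on $\alpha_0,\alpha_1$. For
$X,Y\in\R^n$ and $z=X+iY$ we therefore have
\begin{equation}\label{coer}
\Re\big(\gamma_1(z)\cdot\bar z\big)
=(\sigma_1+\zeta_1)X\cdot X+(\sigma_1-\zeta_1)Y\cdot Y\ge c|z|^2 .
\end{equation}
The real Lax--Milgram lemma shows that $u$ and $u_0$ exist and are unique. Set
\[
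\delta W=W-W_0,\qquad
\cE_0=\Re\int_{\partial\Omega}h\bar u_0
=\int_\Omega\sigma_0\nabla u_0\cdot\nabla\bar u_0>0,\qquad
\Lambda=\frac{\|h\|_{L^2(\partial\Omega)}}{\|h\|_{H^{-1/2}(\partial\Omega)}} .
\]
For a set $V$, write $V_\ell=\{x\in V:\dist(x,\partial V)>\ell\}$.

\begin{thm}\label{size}
Assume \eqref{H0}--\eqref{jump}. Suppose that, for some $\ell_0,\ell_1>0$, we
have $\dist(D,\partial\Omega)\ge\ell_0$ and
\begin{equation}\label{fat}
|D_{\ell_1}|\ge\tfrac12|D| .
\end{equation}
Then
\[
K_1\frac{\Re\,\delta W}{\cE_0}\le|D|\le K_2\frac{\Re\,\delta W}{\cE_0},
\]
where $K_1>0$ depends only on $\alpha_0,\alpha_1,L,\ell_0$, and $K_2$ depends
only on $\alpha_0,\beta,L,\ell_1,\Omega$ and $\Lambda$.
\end{thm}

\begin{rem}\label{correct}
This is \cite[Theorem 4]{cnw}, with the corrections that its statement requires.
There the gap is defined as $W_0-W$ and the denominator is $\Re W_0$. Take
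$\ep_0=\ep_1=0$, $h$ real and $|D|>0$. Then $\Re W_0>0$, while $\Re(W_0-W)<0$ by
Proposition~\ref{energy} below, so the sign must be reversed. Replacing this $h$
by $e^{i\pi/4}h$ makes $\Re W_0$ vanish, so the denominator needs the complex
conjugate. For real $h$ we have $\cE_0=\Re W_0$. The quantities $\Re(W-W_0)$ and
$\cE_0$ are the ones that the argument of \cite{cnw} in fact estimates.

We have also recorded that $\Omega$ is connected and Lipschitz, that $K_1$
depends on $L$, and that $K_2$ depends on the shape of $\Omega$ as well as on
$|\Omega|$. The proof in \cite{cnw} uses such information too, through
\eqref{schauder} and the estimate near the boundary from \cite{ars}.
\end{rem}

We begin with the energy inequality. The identity behind it is a complex version
of those used for real conductivities in \cite{kss,ars}.

\begin{prop}\label{energy}
Under \eqref{H0}--\eqref{jump},
\[
\frac\delta2\int_D|\nabla u_0|^2\le\Re\,\delta W
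\le C(\alpha_0,\alpha_1)\int_D|\nabla u_0|^2 .
\]
\end{prop}

\begin{proof}
The matrices
\[
M=\sigma_0-(\sigma_1+\zeta_1),\qquad N=(\sigma_1-\zeta_1)-\sigma_0,\qquad
E=\ep_1-\ep_0
\]
vanish outside $D$. In $D$, \eqref{jump} gives $N\ge\beta I\ge2\delta I$ and
\[
M\ge\sigma_0-(\sigma_0^{-1}+\beta I)^{-1}
=\beta\sigma_0^2(I+\beta\sigma_0)^{-1}\ge2\delta I .
\]
Let $w=u-u_0$ and $\Gamma(z)=\gamma_0z-\gamma_1(z)$, so that
$\Gamma(X+iY)=MX+EY-i(NY+EX)$ for real $X,Y$. By \eqref{weak},
\begin{equation}\label{diff}
\int_\Omega\gamma_0\nabla w\cdot\nabla\varphi
=\int_D\Gamma(\nabla u)\cdot\nabla\varphi,\qquad
\delta W=\int_{\partial\Omega}hw=\int_\Omega\gamma_0\nabla w\cdot\nabla u_0 .
\end{equation}

Write $\nabla u_0=X_0+iY_0$ and $\nabla w=X+iY$, and let $Y_1=Y_0+Y$. Choose
\[
\varphi=u_0-\bar w,\qquad\nabla\varphi=(X_0-X)+iY_1 .
\]
Since $\nabla u=(X_0+X)+iY_1$, the real part of the first equation in
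\eqref{diff} reads
\begin{multline*}
\Re\,\delta W-\int_\Omega(\sigma_0X\cdot X+\sigma_0Y\cdot Y)\\
=\int_D\big(MX_0\cdot X_0-MX\cdot X+2EX_0\cdot Y_1+NY_1\cdot Y_1\big).
\end{multline*}
Equivalently,
\begin{equation}\label{id}
\begin{aligned}
\Re\,\delta W={}&\int_\Omega\big((\sigma_1+\zeta_1)X\cdot X+\sigma_0Y\cdot Y\big)\\
&+\int_D\big(MX_0\cdot X_0+2EX_0\cdot Y_1+NY_1\cdot Y_1\big).
\end{aligned}
\end{equation}
As $|E|\le\delta\le\alpha_0^{-1}$, the right side is at least
\[
\delta\int_D\big(|Y|^2+|X_0|^2+|Y_1|^2\big)\ge\frac\delta2\int_D|\nabla u_0|^2 .
\]

For the upper bound, note that \eqref{weak} also gives
$\int_\Omega\gamma_1(\nabla w)\cdot\nabla\bar w
=\int_D\Gamma(\nabla u_0)\cdot\nabla\bar w$. By \eqref{coer},
$\|\nabla w\|_{L^2(\Omega)}\le C\|\nabla u_0\|_{L^2(D)}$. Inserting this in
\eqref{id} completes the proof.
\end{proof}

Next comes propagation of smallness. The chain of balls in its proof is
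standard; see \cite{ars}.

\begin{prop}\label{smallness}
Assume \eqref{H0}. For each $r>0$ there is $c>0$, depending only on
$\alpha_0,L,r,\Omega$ and $\Lambda$, such that
\[
\int_{B_r(x)}|\nabla u_0|^2\ge c\int_\Omega|\nabla u_0|^2
\qquad\text{for all }x\in\Omega_r .
\]
\end{prop}

\begin{proof}
All constants and auxiliary sets below depend only on the listed data. Normalize
$h$ so that $\|\nabla u_0\|_{L^2(\Omega)}=1$. Let $w$ be $u_0$ minus its mean
over $B_r(x)$. By the Poincar\'e inequality, $\|w\|_{H^1(\Omega)}\le C$.

By \eqref{weak} and the trace theorem,
$\|h\|_{H^{-1/2}(\partial\Omega)}\le C$, and hence
$\|h\|_{L^2(\partial\Omega)}\le C\Lambda$. On a bounded Lipschitz domain we have
\cite[Theorem 1.5.1.10]{gr}
\[
\|w\|_{L^2(\partial\Omega)}^2\le C\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)} .
\]
Therefore
\[
\alpha_0^{-1}\le\cE_0=\Re\int_{\partial\Omega}h\bar w
\le C\|w\|_{L^2(\Omega)}^{1/2},
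\]
so $\|w\|_{L^2(\Omega)}\ge2c_0$ for some $c_0>0$. The embedding
$H^1(\Omega)\subset L^{2n/(n-1)}(\Omega)$ and H\"older's inequality give
$\|w\|_{L^2(\Omega\setminus V)}\le C|\Omega\setminus V|^{1/(2n)}$ for every
measurable $V$. Since $\Omega$ is exhausted by connected, relatively compact
open sets, we can fix such a set $V\supset\Omega_r$ with
$\|w\|_{L^2(V)}\ge c_0$.

Fix $0<d\le r$ with $3d\le\min\{1,1/L\}$ and $6d<\dist(V,\partial\Omega)$. Cover
$V$ by $m$ balls of radius $d$ centered in $V$, and add $B_d(x)$ to this family.
The function $w$ satisfies \eqref{de} with $p=\gamma_0$,
$\lambda=1/(2\alpha_0)$ and $K=CL$. If two balls $B,B'$ of the family meet, then
$B'$ lies in the concentric triple of $B$. Theorem~\ref{T1} with radii
$d,3d,6d$ then gives
\[
\|w\|_{L^2(B')}\le C\|w\|_{L^2(B)}^\tau,\qquad\tau=6^{-s}.
\]
Because $V$ is connected, every ball of the family is reached from $B_d(x)$ in
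at most $m$ such steps. Summing over the family, and using
$\|w\|_{L^2(\Omega)}\le C$ and the Poincar\'e inequality on $B_r(x)$, we obtain
\[
c_0\le C\|w\|_{L^2(B_d(x))}^{\tau^m}
\le C\|\nabla u_0\|_{L^2(B_r(x))}^{\tau^m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
By \eqref{H0}, $\cE_0$ is comparable to $\int_\Omega|\nabla u_0|^2$. Estimate
\eqref{schauder} with $r=\ell_0$ gives $\sup_D|\nabla u_0|^2\le C\cE_0$. Hence
Proposition~\ref{energy} yields $\Re\,\delta W\le C|D|\cE_0$, which is the lower
bound for $|D|$.

If $x\in D_{\ell_1}$, then $x\in\Omega_{\ell_1}$ and $B_{\ell_1}(x)\subset D$.
By Proposition~\ref{energy}, Fubini's theorem, Proposition~\ref{smallness} and
\eqref{fat}, in this order,
\[
\frac2\delta\,\Re\,\delta W\ge\int_D|\nabla u_0|^2
\ge\frac1{|B_{\ell_1}|}\int_{D_{\ell_1}}\int_{B_{\ell_1}(x)}|\nabla u_0|^2\,dy\,dx
\ge c|D_{\ell_1}|\cE_0\ge\frac c2|D|\cE_0 .
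\]
This is the upper bound.
\end{proof}

Condition \eqref{fat} enters only in the very last inequality. Without it, the
same proof bounds $|D_\ell|$ from above for each $\ell>0$, with a constant
depending on $\ell$.

\end{document}
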